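\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\title{Equational Fields Are Separably Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt the nonequationality criterion of M\"uller and Sklinos to fields. With it we prove the stable fields conjecture for equational theories: an infinite field interpretable in an equational theory is separably closed. Hence the infinite equational fields are exactly the separably closed ones.

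We then extend the argument to simple theories, and show that a field in which forking is witnessed by equations is bounded.
\end{abstract}

\section{Introduction}

Equations, in the sense of Srour and of Pillay--Srour \cite{PS}, are formulas whose instances satisfy a descending chain condition, as the zero sets of polynomials do (the definition is recalled in Section \ref{sec:criterion}). A theory is equational when its equations generate all formulas under boolean operations. Equational theories are stable, but the converse fails. Hrushovski and Srour gave a combinatorial counterexample, which was developed further in \cite{MPZ2}, and Sela \cite{Se} showed that nonabelian free groups are counterexamples too. M\"uller and Sklinos \cite{MS} found a short proof of Sela's result, based on a criterion involving two matrices of tuples.

The stable fields conjecture predicts that every infinite stable field is separably closed. Macintyre \cite{Mac} proved it for $\omega$-stable fields and Cherlin and Shelah \cite{CS} for superstable fields. It is also known when the generic type has weight one \cite{KP} and when the dp-rank is finite \cite{HP}. Johnson, Tran, Walsberg and Ye \cite{JTWY} proved it for large fields, that is, fields over which every curve with a smooth rational point has infinitely many rational points.

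Separably closed fields are equational. This is due to Srour \cite{Sr} for finite degree of imperfection, and to Martin-Pizarro and Ziegler \cite{MPZ1} in general. So the conjecture predicts that, for pure fields, stability and equationality coincide. However, equationality provides neither a rank nor any evident supply of rational points, and to our knowledge the conjecture was open even for equational fields. Our main result settles this case.

\begin{thmIntro}\label{thm:A}
An infinite field interpretable in an equational theory is separably closed. In particular, an infinite field is equational in the language of rings if and only if it is separably closed.
\end{thmIntro}

The stable fields conjecture is therefore equivalent to the assertion that every stable field is equational in the language of rings. We do not prove that assertion. Theorem \ref{thm:A} shows, for instance, that $\mathbb{C}(t)$ is nonequational whether or not it is stable.

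M\"uller and Sklinos use the formula which says that $xy=u^5v^4$ for some noncommuting $u,v$. Along a row of their matrices the witnesses $u,v$ exist off the diagonal. On the diagonal they commute, and the pair $(x,y)$ becomes generic. We produce the same degeneration in a field. If $f$ is a polynomial map tangent to the identity at $0$, then $f(cz)/c$ is a rescaled value of $f$ for $c\neq0$, and it degenerates to $z$ at $c=0$. Their criterion then forces the image of $f$ to be generic, and this controls the separable extensions of the field.

The argument also applies outside stable theories. Infinite fields with a simple theory are conjectured to be \emph{bounded}, that is, to have finitely many separable extensions of each degree. This is known for supersimple fields by Pillay and Poizat \cite{PP}, and for large simple fields by Pillay and Walsberg \cite{PW}. We obtain:

\begin{thmIntro}\label{thm:B}
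Let $K$ be an infinite field interpretable in a simple theory, and suppose that forking in $K$ is witnessed by equations. Then $K$ is bounded. If the theory is stable, then $K$ is separably closed.
\end{thmIntro}

Besides the criterion of \cite{MS}, we borrow three ideas. The passage from generic images of polynomial maps to Galois theory follows \cite{Mac,PP,JTWY,PW}. The use of many rescalings of a single set comes from \cite{JTWY}, where largeness provides a point common to all of them. The masking in Lemma \ref{lem:mask} is a form of Beaver's trick \cite{Be} from secure computation. The new step is Proposition \ref{prop:criterion}, which takes the place of largeness.

\section{The Criterion}\label{sec:criterion}

In this section we recall the criterion of M\"uller and Sklinos and turn it into a statement about definable subsets of a field. It will say that a definable set is generic as soon as it contains a punctured polynomial curve through a generic point.

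\medskip\noindent
{\bf Conventions:} $T$ is a complete theory, and we work in a monster model of $T^{\mathrm{eq}}$. Parameter sets are small. The letter $K$ denotes an infinite field interpretable in $T$, identified with its set of points in the monster model. After naming parameters, we assume that $K$ is $\emptyset$-definable. Matrices over $K$ are regarded as tuples.

\begin{definition}\label{def:equation}
A formula $\psi(x,y)$, possibly with parameters, is an \emph{equation} if there is no sequence $(a_j,b_j)_{j<\omega}$ such that $\models\psi(a_j,b_l)$ for all $j<l$ and $\models\neg\psi(a_j,b_j)$ for all $j$. The theory $T$ is \emph{equational} if every parameter-free formula $\varphi(x,y)$ is equivalent to a boolean combination of parameter-free equations in the same variables.
\end{definition}

The next fact shows that our conventions are harmless.

\begin{fact}[\cite{PS,Ju}]\label{fact:preserve}
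Equational theories are stable. Equationality is preserved when constants or imaginary sorts are added.
\end{fact}

\begin{fact}[{\cite[Proposition 2.6 and its proof]{MS}}]\label{fact:MS}
Let $\varphi(x,y)$ be a formula and $p(x,y)$ a complete type. Suppose that there are matrices of tuples $(a_{ij})_{i,j<\omega}$ and $(b_{kl})_{k,l<\omega}$ such that:
\begin{itemize}
\item[(i)] the pair $(a_{ij},b_{kl})$ realizes $p$ whenever $i\neq k$ or $(i,j)=(k,l)$;
\item[(ii)] $\models\varphi(a_{ij},b_{kl})$ if and only if $i\neq k$ or $(i,j)=(k,l)$.
\end{itemize}
Then $\varphi(x,y)$ is not a boolean combination of equations.
\end{fact}

In our application $p$ will be a generic type. With a view to Section \ref{sec:simple}, we assume from now on that $T$ is simple, which includes the stable case. Genericity always refers to an additive group $K^n$. Thus $g\in K^n$ is \emph{generic over $C$} if, for every $h\in K^n$ independent from $g$ over $C$, the sum $g+h$ is independent from $C\cup\{h\}$ over $\emptyset$. A definable subset of $K^n$ is \emph{generic} if it contains a tuple which is generic over a set of parameters defining it.

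We will use the following standard properties. See \cite{Pi} and \cite[Chapter 4]{Wa} for (i)--(iv). Item (v) holds because an infinite stable field is additively connected \cite[Chapter 5]{Po}.

\begin{fact}\label{fact:generic}
Let $C\subseteq B$ be sets of parameters.
\begin{itemize}
\item[(i)] There are tuples generic over $B$. A tuple is generic over $B$ if and only if it is generic over $C$ and independent from $B$ over $C$.
\item[(ii)] A tuple is generic over $C$ if and only if it belongs to no nongeneric $C$-definable set.
\item[(iii)] Invertible affine maps with coefficients in $\dcl(C)$ preserve genericity over $C$.
\item[(iv)] A pair of tuples $(g,h)$ is generic over $C$ if and only if $g$ is generic over $C$ and $h$ is generic over $C\cup\{g\}$.
\item[(v)] If $T$ is stable, then all tuples in $K^n$ which are generic over $C$ have the same type over $C$.
\end{itemize}
\end{fact}

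By (i), the genericity of a definable set does not depend on the parameters chosen for it. By (iii), the order of the two tuples in (iv) is irrelevant. Since $K$ is infinite, a generic element is not algebraic. So by (iv), a nonzero polynomial with coefficients in $\dcl(C)$ does not vanish at a tuple generic over $C$.

We name the following property after Nikodym sets, which contain a punctured line through every point.

\begin{definition}\label{def:nikodym}
The field $K$ has the \emph{Nikodym property} if the following holds for every $m\geq1$ and every $D\subseteq K^m$ definable over a set $C$. If there is $\gamma\in K[X]^m$ such that
\[
\gamma(0)\text{ is generic over }C\qquad\text{and}\qquad \gamma(c)\in D\text{ for all }c\in K\setminus\{0\},
\]
then $D$ is generic.
\end{definition}

The coefficients of $\gamma$ are not required to lie in $C$. Given such a curve, the array $\gamma(c_j-c_l)$, for distinct elements $c_j$, is generic on the diagonal and lies in $D$ elsewhere. We want to make it into one row of the matrices of Fact \ref{fact:MS}. For this we have to compute it from a tuple depending on $j$ and a tuple depending on $l$, in such a way that these tuples look independent when $j=l$.

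First we separate the indices. Suppose that the components of $\gamma$ have degree less than $N$. For $c\in K$, let $\alpha(c)$ be the $m\times N$ matrix whose columns are the coefficients of $1,X,\dots,X^{N-1}$ in $\gamma(c-X)$. Let $\beta(c)$ be the column vector with entries $1,c,\dots,c^{N-1}$. Then
\begin{equation}\label{eq:factor}
\alpha(c)\,\beta(c')=\gamma(c-c')\qquad\text{for all }c,c'\in K.
\end{equation}

Next we hide everything about the two factors except their product. Let $x=(A,s)$ range over $K^{m\times N}\times K^m$, let $y=(b,t)$ range over $K^N\times K^m$, and put
\[
\Phi(x,y):=Ab+s+t\in K^m .
\]
A \emph{mask} is a triple $\kappa=(R,\rho,\tau)\in K^{m\times N}\times K^N\times K^m$. For $\alpha\in K^{m\times N}$ and $\beta\in K^N$ we set
\[
x_\kappa(\alpha):=(\alpha+R,\ \tau-\alpha\rho),\qquad
y_\kappa(\beta):=(\beta+\rho,\ -\tau-R(\beta+\rho)).
\]

\begin{lemma}\label{lem:mask}
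Let $C\subseteq B$, let the entries of $\alpha$ and $\beta$ lie in $B$, and let $\kappa$ be a mask generic over $B$. Then:
\begin{itemize}
\item[(i)] $\Phi(x_\kappa(\alpha),y_\kappa(\beta))=\alpha\beta$;
\item[(ii)] each of the tuples $x_\kappa(\alpha)$ and $y_\kappa(\beta)$ is generic over $B$;
\item[(iii)] if $\alpha\beta$ is generic over $C$, then so is the pair $(x_\kappa(\alpha),y_\kappa(\beta))$;
\item[(iv)] the value of $\Phi$ at any pair generic over $C$ is generic over $C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Fact \ref{fact:generic} freely. Write $x_\kappa(\alpha)=(A,s)$ and $y_\kappa(\beta)=(b,t)$. Item (i) is the computation
\[
Ab+s+t=(\alpha+R)(\beta+\rho)-\alpha\rho-R(\beta+\rho)=\alpha\beta .
\]

The map $(R,\rho,\tau)\mapsto(\alpha+R,\ \beta+\rho,\ \tau-\alpha\rho)$ is an invertible affine map over $B$. Hence $(A,b,s)$ is generic over $B$, and in particular so is $(A,s)$. Moreover $s$ is generic over $B\cup\{A,b\}$, so the same is true of $t=\alpha\beta-Ab-s$. Therefore $(A,b,t)$ is generic over $B$, and so is $(b,t)$. This proves (ii).

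For (iii), note that $(A,b,s)$ is generic over $C\cup\{\alpha\beta\}$. If $\alpha\beta$ is generic over $C$, then $(\alpha\beta,A,b,s)$ is generic over $C$, so $\alpha\beta$ is generic over $C\cup\{A,b,s\}$. Translating by $-Ab-s$, we see that $t$ is generic over this set as well. Thus $(A,b,s,t)$ is generic over $C$.

For (iv), let $(A,s,b,t)$ be any tuple generic over $C$. Then $t$ is generic over $C\cup\{A,s,b\}$, and hence so is its translate $Ab+s+t$.
\end{proof}

Using one independent mask for each row, we can now build the matrices.

\begin{proposition}\label{prop:criterion}
If $T$ is equational, then $K$ has the Nikodym property.
\end{proposition}

\begin{proof}
Let $D$, $C$ and $\gamma$ be as in Definition \ref{def:nikodym}, and suppose that $D$ is not generic. By Fact \ref{fact:preserve}, the theory $T$ is stable and remains equational when the elements of $C$ are named. We will apply Fact \ref{fact:MS} over $C$ to the formula
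\[
\varphi(x,y):=\ \Phi(x,y)\notin D
\]
and to the type $p$ of a pair generic over $C$. This type is unique by Fact \ref{fact:generic}(v), and it contains $\varphi$ by Lemma \ref{lem:mask}(iv).

Choose distinct elements $c_0,c_1,\dots$ of $K$. Let $B$ consist of $C$ and the entries of all $\alpha(c_j)$ and $\beta(c_j)$. Choose masks $\kappa_0,\kappa_1,\dots$, each generic over $B$ and the preceding ones. By Fact \ref{fact:generic}(iv), the mask $\kappa_i$ is generic over $B\cup\{\kappa_k\}$ whenever $i\neq k$. Put
\[
a_{ij}:=x_{\kappa_i}(\alpha(c_j)),\qquad b_{kl}:=y_{\kappa_k}(\beta(c_l)).
\]
There are three cases.
\begin{itemize}
\item Suppose $i\neq k$. By Lemma \ref{lem:mask}(ii), the tuple $b_{kl}$ is generic over $B$ and the tuple $a_{ij}$ is generic over $B\cup\{\kappa_k\}$. As $b_{kl}$ is definable over the latter set, the pair $(a_{ij},b_{kl})$ is generic over $C$. So it realizes $p$.
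\item Suppose $(i,j)=(k,l)$. By \eqref{eq:factor} we have $\alpha(c_j)\beta(c_j)=\gamma(0)$, which is generic over $C$. So $(a_{ij},b_{kl})$ realizes $p$ by Lemma \ref{lem:mask}(iii).
\item Suppose $i=k$ and $j\neq l$. By Lemma \ref{lem:mask}(i) and \eqref{eq:factor} we have $\Phi(a_{ij},b_{kl})=\gamma(c_j-c_l)\in D$. So $\varphi(a_{ij},b_{kl})$ fails.
\end{itemize}
Both hypotheses of Fact \ref{fact:MS} hold. Hence $\varphi$ is not a boolean combination of equations over $C$, a contradiction.
\end{proof}

\section{Equational Fields}\label{sec:fields}

In this section we deduce Theorem \ref{thm:A} from Proposition \ref{prop:criterion}. The two lemmata below only require that $T$ is simple and that $K$ has the Nikodym property.

For a polynomial map $f\colon K^n\to K^n$ and $r\geq 1$, we consider the following formula in $r$ tuples of length $n$:
\[
\theta_r(z_1,\dots,z_r):=\ \exists\lambda\,\exists u_1,\dots,u_r\ \Bigl(\lambda\neq0\ \wedge\ \bigwedge_{i\leq r}\lambda z_i=f(u_i)\Bigr).
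\]
Here $\lambda$ is a scalar. The condition $\lambda\neq0$ plays the role that $[u,v]\neq1$ plays in \cite{MS}.

\begin{lemma}\label{lem:image}
Suppose that $K$ has the Nikodym property. Let $f\colon K^n\to K^n$ be a polynomial map whose Jacobian matrix is invertible at some point of $K^n$. Then $f(K^n)$ is generic.
\end{lemma}

\begin{proof}
Let the Jacobian matrix $J$ of $f$ at $e$ be invertible. By Fact \ref{fact:generic}(iii), we may replace $f$ by $z\mapsto J^{-1}(f(e+z)-f(e))$. Thus $f(z)$ is the sum of $z$ and of terms of degree at least two. Let $C$ be the finite set of coefficients of $f$.

We first show that every $\theta_r$ defines a generic set. Take $(z_1,\dots,z_r)$ generic over $C$, and put
\[
\gamma(X):=\Bigl(\frac{f(Xz_1)}{X},\ \dots,\ \frac{f(Xz_r)}{X}\Bigr).
\]
This is a tuple of polynomials in $X$, and $\gamma(0)=(z_1,\dots,z_r)$. For $c\neq0$, the tuple $\gamma(c)$ satisfies $\theta_r$, with witnesses $\lambda=c$ and $u_i=cz_i$. So the Nikodym property applies, and some tuple generic over $C$ satisfies $\theta_r$.

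Now consider the following conditions on a scalar $\lambda$ and a sequence $(z_i)_{i<|T|^+}$ in $K^n$:
\begin{itemize}
\item[(a)] $\lambda\neq0$, and $\lambda z_i\in f(K^n)$ for every $i$;
\item[(b)] $(z_{i_1},\dots,z_{i_r})$ is generic over $C$ whenever $i_1<\dots<i_r$.
\end{itemize}
By Fact \ref{fact:generic}(ii), these conditions form a set of formulas over $C$. It is finitely satisfiable, by the previous paragraph and because subtuples of generic tuples are generic. So it has a realization.

By (b), the sequence $(z_i)_{i<|T|^+}$ is independent over $C$. By the local character of forking, some $z_i$ is independent from $\lambda$ over $C$, and hence generic over $C\cup\{\lambda\}$. By Fact \ref{fact:generic}(iii), the tuple $\lambda z_i$ is generic over $C$. By (a), it belongs to $f(K^n)$.
\end{proof}

We apply this to characteristic polynomials. Fix $n\geq2$, and identify monic polynomials of degree $n$ with their tuples of coefficients in $K^n$. Let $P$ be such a polynomial, and assume that it is separable, that is, it has $n$ distinct roots in an algebraic closure of $K$. Identify the algebra $E_P:=K[X]/(P)$ with $K^n$ through the basis $1,X,\dots,X^{n-1}$. Let
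\[
f_P\colon K^n\to K^n
\]
be the polynomial map which sends $\xi\in E_P$ to the characteristic polynomial of multiplication by $\xi$. Let $U_P$ be the set of separable polynomials in the image of $f_P$. This set is definable uniformly in $P$.

\begin{lemma}\label{lem:algebras}
Suppose that $K$ has the Nikodym property, and let $P$ be monic and separable of degree $n\geq2$. Then $U_P$ is generic, and $E_Q\cong E_P$ as $K$-algebras for every $Q\in U_P$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be the roots of $P$. Over the algebraic closure of $K$ we have
\[
f_P(\xi)=\prod_{i\leq n}\bigl(Y-\xi(\omega_i)\bigr).
\]
Thus $f_P$ is the composite of two maps. The first is the linear map $\xi\mapsto(\xi(\omega_i))_{i\leq n}$, which is invertible since its matrix is a Vandermonde matrix. The second sends $(w_1,\dots,w_n)$ to $\prod_i(Y-w_i)$, and its Jacobian determinant is $\pm\prod_{i<j}(w_i-w_j)$. Hence the Jacobian matrix of $f_P$ is invertible at $\xi=X$.

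By Lemma \ref{lem:image}, the image of $f_P$ contains a tuple generic over the coefficients of $P$. The discriminant is a nonzero polynomial, so it does not vanish at this tuple. Therefore $U_P$ is generic.

Now let $Q=f_P(\xi)$ be separable. The $n$ values $\xi(\omega_i)$ are then distinct, and each is a root of the minimal polynomial of $\xi$. So this minimal polynomial is $Q$. It follows that $K[\xi]\cong E_Q$ has dimension $n$, and so equals $E_P$.
\end{proof}

In a stable theory two generic sets cannot be disjoint. This gives the main result.

\begin{theorem}\label{thm:stable}
If $T$ is stable and $K$ has the Nikodym property, then $K$ is separably closed. In particular, this holds if $T$ is equational.
\end{theorem}

\begin{proof}
Let $P$ be monic and separable of degree $n\geq2$. As $K$ is infinite, there is a monic polynomial $P_0$ of degree $n$ with $n$ distinct roots in $K$. Take $Q\in K^n$ generic over the coefficients of $P$ and $P_0$. By Lemma \ref{lem:algebras} and Fact \ref{fact:generic}(v), the polynomial $Q$ lies in both $U_P$ and $U_{P_0}$. Hence
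\[
E_P\cong E_Q\cong E_{P_0}\cong K\times\dots\times K,
\]
so $P$ splits over $K$. The last assertion follows from Fact \ref{fact:preserve} and Proposition \ref{prop:criterion}.
\end{proof}

Being separably closed is a first-order property, so the conclusion holds for the points of $K$ in every model. Together with the equationality of separably closed fields \cite{Sr,MPZ1}, this proves Theorem \ref{thm:A}.

\begin{corollary}
An infinite division ring of positive characteristic which is interpretable in an equational theory is a separably closed field.
\end{corollary}

\begin{proof}
Milliet \cite{Mi} proved that a stable division ring of positive characteristic has finite dimension over its centre. The centre is therefore an infinite interpretable field, and it is separably closed by Theorem \ref{thm:A}. A finite-dimensional central division algebra over a separably closed field is the field itself.
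\end{proof}

\begin{remark}
We used the Nikodym property only for the sets defined by the formulas $\theta_r$. So the proof gives more precise information about an infinite stable field which is not separably closed. For suitable $f$, $r$ and $N$, the existential formula $\theta_r(Ab+s+t)$, with variables partitioned as $(A,s)$ and $(b,t)$, is not a boolean combination of equations. Thus a counterexample to the stable fields conjecture must fail to be equational through the same configuration as the free group.
\end{remark}

\section{Simple Fields}\label{sec:simple}

In this section we prove Theorem \ref{thm:B}. Theories in which forking is controlled by equations were studied by Junker and Kraus \cite{JK}. We need only the following form of this condition, for tuples from $K$.

\begin{definition}\label{def:witness}
\emph{Forking in $K$ is witnessed by equations} if the following holds for every small model $M$ and all finite tuples $a,b$ from $K$. If $\tp(a/Mb)$ forks over $M$, then there is an equation $\psi(x,y)$ with parameters in $M$ such that $\models\psi(a,b)$ and $\tp(a/M)\cup\{\psi(x,b)\}$ forks over $M$.
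\end{definition}

This condition does not imply stability. It holds for example in pseudofinite fields, where forking is algebraic dependence and polynomial equations witness it.

\begin{theorem}\label{thm:simple}
Let $T$ be simple, and suppose that forking in $K$ is witnessed by equations. Then $K$ is bounded. If $T$ is stable, then $K$ is separably closed.
\end{theorem}

Lemmata \ref{lem:image} and \ref{lem:algebras} were proved for simple theories, so the step to be redone is Proposition \ref{prop:criterion}. Generic types need no longer be unique, and Fact \ref{fact:MS} does not apply as it stands. Under the present hypothesis, one row of the matrices is enough.

\begin{lemma}\label{lem:simple}
If $T$ is simple and forking in $K$ is witnessed by equations, then $K$ has the Nikodym property.
\end{lemma}

\begin{proof}
Let $D$, $C$ and $\gamma$ be as in Definition \ref{def:nikodym}. Choose a small model $M\supseteq C$ independent from $\gamma(0)$ over $C$. Then $\gamma(0)$ is generic over $M$. Choose distinct elements $c_0,c_1,\dots$ of $K$, and a mask $\kappa$ generic over $M$ and all $\alpha(c_j)$ and $\beta(c_j)$. Put
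\[
a_j:=x_\kappa(\alpha(c_j)),\qquad b_j:=y_\kappa(\beta(c_j)).
\]
By Lemma \ref{lem:mask} and \eqref{eq:factor}:
\begin{itemize}
\item[(a)] each pair $(a_j,b_j)$ is generic over $M$;
\item[(b)] $\Phi(a_j,b_l)\in D$ whenever $j\neq l$.
\end{itemize}
By Fact \ref{fact:generic}(ii), both conditions are expressed by sets of formulas over $M$. By Ramsey's theorem and compactness, we may replace $(a_j,b_j)_{j<\omega}$ by an $M$-indiscernible sequence which still satisfies (a) and (b).

We claim that $a_0$ is independent from $b_1$ over $M$. If not, let $\psi(x,y)$ be an equation given by Definition \ref{def:witness} for the pair $(a_0,b_1)$. By indiscernibility, $\psi(a_j,b_l)$ holds for all $j<l$. Since $\psi$ is an equation, $\psi(a_j,b_j)$ holds for some $j$, and hence for every $j$. Thus $a_1$ realizes $\tp(a_0/M)\cup\{\psi(x,b_1)\}$, and so $\tp(a_1/Mb_1)$ forks over $M$. This contradicts (a).

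By (a), each of $a_0$ and $b_1$ is generic over $M$. By the claim and Fact \ref{fact:generic}, so is the pair $(a_0,b_1)$. Then $\Phi(a_0,b_1)$ is generic over $M$ by Lemma \ref{lem:mask}(iv), and it lies in $D$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Lemma \ref{lem:simple}, the field $K$ has the Nikodym property. The assertion for stable $T$ is then Theorem \ref{thm:stable}.

Suppose that, in some model, the field has infinitely many separable extensions of degree $n$. Then $n\geq 2$. Each isomorphism class has at most $n$ members inside a given separable closure. So there are monic separable polynomials $P_0,P_1,\dots$ of degree $n$ whose algebras $E_{P_i}$ are pairwise nonisomorphic. This is a first-order condition on pairs of polynomials. Hence it persists in the monster model, and by Ramsey's theorem and compactness we may take $(P_i)_{i<\omega}$ to be indiscernible.

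By Lemma \ref{lem:algebras}, the sets $U_{P_i}$ are pairwise disjoint, so the formula defining $U_{P_0}$ divides over $\emptyset$. By the same lemma, $U_{P_0}$ contains a tuple generic over $P_0$. By Fact \ref{fact:generic}(i), this tuple is independent from $P_0$ over $\emptyset$, a contradiction.
\end{proof}

\end{document}
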